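\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\W}{{\cal W}}

\title{\bf Which $R$ symmetries can be reincarnated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\small $R$-parity can be replaced by an ordinary symmetry, one which
commutes with supersymmetry. We determine how far this can be done for
an arbitrary $R$ symmetry, Abelian or not. An exact replacement exists
only if the superspace co-ordinate transforms by signs. Otherwise, in
any model with two or more gauge bosons or with a renormalizable
superpotential, every replacement fails on a supersymmetric operator
of dimension at most seven. The number seven is optimal: below it, a
single ordinary transformation enforces the whole $U(1)_R$ of any
unitary $N=1$ superconformal theory. For the minimal supersymmetric
standard model with Majorana neutrinos, we find the exact dimension of
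failure for every $R$ symmetry. In particular, the known $Z_8^R$,
$Z_{12}^R$ and $Z_{24}^R$ symmetries agree with one ordinary $Z_6$
through dimension six, whereas $Z_4^R$ agrees with no ordinary
symmetry to that order.}
\end{abstract}

A symmetry of an $N=1$ supersymmetric theory is called an $R$ symmetry
\cite{U1R} if it rotates the superspace co-ordinate $\theta$. We call
it ordinary if it does not. The best known example of the first kind
is $R$-parity \cite{Rpar}, which differs from the ordinary matter
parity \cite{DG} by the factor $(-1)^{2S}$, where $S$ is the spin. No
Lorentz scalar feels this factor, so the two symmetries forbid the
same operators. Pal \cite{Pal} formulated this equivalence for general
$N=1$ models, and gave the name $A$-parity to the ordinary partner of
an $R$-parity. It is now standard that the same remark applies to any
symmetry which acts on $\theta$ by a sign \cite{DK,Lee,CRT}.

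Much of the later model building rests on symmetries under which
$\theta$ acquires other phases. They are used to control the $\mu$
term, proton decay and the quality of the axion
\cite{Lee,CRT,DHL,BBS}, and they may be non-Abelian \cite{nonab}.
Several things are known about their relation to ordinary symmetries.
With $SU(5)$ relations among the charges and universal anomalies, only
an $R$ symmetry can forbid the $\mu$ term \cite{Lee}. Chen, Ratz and
Takhistov \cite{CRT} listed the operations which turn one cyclic
symmetry into an equivalent one, and noted that two given symmetries
can be compared through their Hilbert bases. It is also well known
that an $R$ symmetry can be an accident of the renormalizable terms
which is spoiled at some higher order \cite{NS}. To our knowledge,
however, it has not been determined up to what order an $R$ symmetry
can be imitated by {\em some\/} ordinary group, which might look quite
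different from it. That is the question we take up here.

We work with rigid supersymmetry in four dimensions. A model contains
chiral superfields $\Phi^i$ with components $(\phi,\psi)$ and gauge
field strengths $\W^a_\alpha$ with components $(\lambda,F_{\mu\nu})$.
A symmetry transformation is a pair $(u,\rho)$, where $u$ is a unitary
matrix commuting with the gauge group and $\rho$ is a phase:
\begin{equation}
\Phi(x,\theta)\to u\,\Phi(x,\theta/\rho)\,,\qquad
\W_\alpha(x,\theta)\to\rho\,\W_\alpha(x,\theta/\rho)\,.
\end{equation}
A superpotential is thus allowed if $W(u\Phi)=\rho^2W(\Phi)$. The
properties of the components, including their charge $r$ under the
superconformal $U(1)_R$ of the free theory, are as follows:
\begin{equation}
\begin{tabular}{l|cccc}
Field & $\phi$ & $\psi$ & $\lambda$ & $F_{\mu\nu}$ \\ \hline
Factor under $(u,\rho)$ & $u$ & $u/\rho$ & $\rho$ & $1$ \\
Dimension & $1$ & $3/2$ & $3/2$ & $2$ \\
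$r$ & $2/3$ & $-1/3$ & $1$ & $0$
\end{tabular}
\label{comp}
\end{equation}
Let $G$ be any group of such pairs. It is ordinary if $\rho=1$ for all
its elements. We call it {\em genuine\/} if $\rho^2\neq1$ for at least
one of them.

By an {\em interaction\/} we mean a gauge invariant, Lorentz scalar
local operator whose integral is supersymmetric. Any number of
derivatives is permitted. As usual in effective field theory,
operators are counted at zero coupling, modulo total derivatives and
the free field equations. Dimensions are those of the terms in the
Lagrangian, so that a superpotential of degree $n$ has dimension
$n+1$. Linear superpotentials and Fayet--Iliopoulos terms are kept, as
interactions of dimension two.

An ordinary group $G'$ will be called a {\em twin\/} of $G$ through
dimension $d$ if the two groups leave invariant exactly the same
interactions of dimension at most $d$. They need not be isomorphic.
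Let $d(G)$ be the smallest $d$ for which $G$ has no twin, with
$d(G)=\infty$ if there is no such $d$. We are going to prove three
statements.
\begin{itemize}
\item[(I)] {\em In every model, $d(G)$ is finite if and only if $G$ is
genuine.}
\item[(II)] {\em Let $G$ be genuine. Suppose that the gauge group has
dimension at least two, or that $G$ allows a non-constant
renormalizable superpotential. Then $d(G)\le7$. Equality holds
whenever $G$ contains the ordinary transformation $\Phi^i\to
e^{2\pi i/3}\Phi^i$.}
\item[(III)] {\em In the minimal supersymmetric standard model (MSSM),
let $G$ be a genuine symmetry which allows the observed fermion masses
and mixings, with Majorana neutrinos. Then $d(G)$ is $5$, $6$ or $7$,
and its value is given by the lists in Eqs.\ (\ref{five}) and
(\ref{six}).}
\end{itemize}

One half of (I) is the argument of Ref.\ \cite{Pal}. The pair $(1,-1)$
is $(-1)^{2S}$. So if $\rho=\pm1$ throughout $G$, replacing each
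$(u,\rho)$ by $(u,1)$ gives a twin through all dimensions.

We next prove the upper bound in (II). If there are at least two gauge
multiplets, consider
\begin{equation}
\int d^2\theta\,\Big(\sum_a\W^{a\alpha}\W^a_\alpha\Big)^2 \,,
\label{W4}
\end{equation}
which has dimension seven. For $a\neq b$ it contains
$\lambda^a\lambda^a$ times the square of the self-dual part of
$F^b_{\mu\nu}$. The contact amplitude of this term is proportional to
$\langle12\rangle\langle34\rangle^2$, so the interaction does not
vanish. Under $(u,\rho)$ it is multiplied by $\rho^2$. Hence every
ordinary group allows it and every genuine group forbids it.

Suppose instead that $G$ allows a renormalizable superpotential. It
then allows a non-zero homogeneous part $W$, of degree $1\le n\le3$.
Here we can use the familiar fact that the invariants of an ordinary
group form a ring. A polynomial without a constant term is determined
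by its $F$-term, as the component $\psi^i\psi^j\partial_i\partial_jW$
shows for $n\ge2$. A twin through dimension $2n+1$ would therefore
leave the polynomial $W$ invariant, and would allow $\int
d^2\theta\,W^2$. This is a non-zero interaction of dimension
$2n+1\le7$ which $G$ multiplies by $\rho^2$. So there is no such twin.

To finish the proof of (I) we need a substitute for Eq.\ (\ref{W4})
which exists for any field content. We use the standard correspondence
between operators and contact amplitudes, i.e., Lorentz invariant
polynomials in the spinors of conserved null momenta, with the proper
helicity weights and exchange symmetry \cite{HLMM}. Each superfield
describes a multiplet with helicities $(h,h-\frac12)$ and its
conjugate with helicities $(\frac12-h,-h)$, where $h=\frac12$ or $1$.
Attach a Grassmann variable $\eta$ to the second member of each pair.
An amplitude is supersymmetric if it is annihilated by ${\cal
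Q}=\sum_i|i\rangle\eta_i$ and by $\bar{\cal
Q}=\sum_i|i]\,\partial/\partial\eta_i$ \cite{superamp}.

Choose a value of $h$ which occurs in the model. Put the multiplets on
the legs $1,\dots,4$ and their conjugates on the legs $5,\dots,8$,
with internal indices $a_i$, and take
\begin{equation}
\Big(\sum_{i<j}\langle ij\rangle\eta_i\eta_j\Big)
\big([12][34]\big)^{2h}
\big(\langle56\rangle\langle78\rangle\big)^{2h-1}
P(s_{ij})\prod_{i=1}^4\delta^{a_i}_{a_{i+4}} \,.
\label{eight}
\end{equation}
Here $P$ is a polynomial in the Mandelstam invariants, and the
expression is to be summed, with the signs required by statistics,
over permutations within each set of four legs. The first factor is
proportional to ${\cal Q}^2$. It is symmetric in the legs, and is
annihilated by $\cal Q$ and, through momentum conservation, by
$\bar{\cal Q}$. The sum is therefore supersymmetric.

To see that the sum can be non-zero, set all the indices equal and fix
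momenta for which the 28 numbers $s_{ij}$ are distinct and non-zero.
Every non-trivial permutation of the legs moves this array of numbers.
We can thus choose $P$ to be $1$ on it and $0$ on all its permuted
images, and then just one term of the sum survives. Some homogeneous
part of $P$ consequently gives a non-zero interaction of definite
dimension. The Kronecker symbols make it invariant under the gauge
group and under every $u$. Under $(1,\rho)$, the second member of each
pair acquires a phase $\sigma=\rho^{\pm1}$ relative to the first, and
the first members of a multiplet and of its conjugate together acquire
$\sigma^{-1}$. Each term has two $\eta$'s, so the total phase is
$\sigma^{-4}\sigma^2=\rho^{\mp2}$. This proves (I).

We now show that the number seven cannot be lowered. This part of the
argument needs no Lagrangian. It rests on the classification of
supersymmetric scalar deformations of a unitary $N=1$ superconformal
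theory \cite{GKSTW,CDI}, of which a free theory is a special case.
Every such deformation is a sum of terms of the following kinds, where
$d$ and $r$ are the dimension and the $U(1)_R$ charge of the
deformation itself:
\begin{equation}
\begin{tabular}{l|l}
$F$-term of a scalar chiral primary & $d=4+\frac32r\ge2$ \\[2pt]
Conjugate of such a term & $d=4-\frac32r\ge2$ \\[2pt]
$D$-term of a scalar long primary & $d>4+\frac32|r|$
\end{tabular}
\label{class}
\end{equation}
Linear superpotentials fit into the first line, and Fayet--Iliopoulos
terms have $r=0$. In all cases, therefore,
\begin{equation}
|r|\le{\textstyle\frac23}\,|d-4|<2 \qquad\mbox{for } d<7\,.
\label{bound}
\end{equation}

Let $T_\alpha$ denote the $U(1)_R$ rotation by the angle $\alpha$.
Since $T_\pi$ reverses the sign of $\theta$, it has an ordinary
partner in the sense of Ref.\ \cite{Pal},
\begin{equation}
A=(-1)^{2S}\,T_\pi \,.
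\end{equation}
In a Lagrangian model, Eq.\ (\ref{comp}) shows that $A$ is the
transformation $\Phi^i\to e^{2\pi i/3}\Phi^i$. On a scalar operator
$A$ acts as $e^{i\pi r}$, so invariance under it requires $r$ to be an
even integer. By Eq.\ (\ref{bound}), this means $r=0$ if $d<7$. Thus
{\em the ordinary symmetry $A$ enforces the whole of $U(1)_R$ below
dimension seven}. For renormalizable Lagrangians this reduces to the
well known accidental $R$ symmetry of a cubic superpotential
\cite{NMSSM}.

Now let $G$ be any group containing $A$, and define
\begin{equation}
G'=\left\{\,g\,T_{-\alpha}\;:\;g\in G,\ e^{i\alpha}=\rho(g)\,\right\}.
\label{twin}
\end{equation}
The rotations $T_\alpha$ commute with all internal symmetries, because
their generator appears in the anticommutator of a supercharge with
its superconformal conjugate. So $G'$ is a group. It is ordinary, and
it contains $A$. Below dimension seven, both $G$ and $G'$ allow only
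interactions with $r=0$, and on these $g$ and $gT_{-\alpha}$ act in
the same way. Hence $G'$ is a twin of $G$ through every dimension less
than seven. This completes the proof of (II).

For instance, in an $E_6$ gauge theory whose chiral superfields all
belong to ${\bf27}$'s, $A$ lies in the center of the gauge group and
can be adjoined to any $G$ without changing the allowed interactions.
Every genuine $R$ symmetry of such a theory has $d(G)=7$. The same is
true of any genuine $R$ symmetry imposed together with the usual $Z_3$
of the next-to-minimal model.

We turn to the MSSM, where the symmetries of interest need not contain
$A$. We omit the superscript $c$ on the singlet superfields, and
assume that $G$ allows
\begin{equation}
W=f_u\,QH_uU+f_d\,QH_dD+f_e\,LH_dE+f_\nu\,(LH_u)(LH_u)\,.
\label{MSSM}
\end{equation}
The precise hypothesis of (III) is that the matrices $f_u$, $f_d$,
$f_e$ are invertible, and that neither of the pairs
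$(f_uf_u^\dagger,f_df_d^\dagger)$ and $(f_ef_e^\dagger,f_\nu
f_\nu^\dagger)$ has a non-trivial common invariant subspace. We do not
assume $R$-parity, unification or anomaly cancellation.

Invariance of the second term forces $H_d$ to go into a multiple of
itself, so that by unitarity the $L_i$ mix only among themselves. The
transposes of the matrices acting on $Q$ and on $L$ then commute with
the respective pairs, and are multiples of the identity by Schur's
lemma. Invertibility gives the same for $U$, $D$ and $E$. Each element
of $G$ thus acts by family independent phases $e^{iq}$. So does each
element of a twin through dimension five or more, since it too must
allow Eq.\ (\ref{MSSM}).

In the manner of Ref.\ \cite{IR}, we set $q_Q=0$ by a hypercharge
rotation and solve the conditions coming from Eq.\ (\ref{MSSM}). In
terms of the angles $k=q_L+q_{H_u}$, $l=q_L-q_{H_d}$ and
$b=q_U+2q_D-2k$, which are unconstrained, the solution is
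$\rho^2=e^{2ik}$ and
\begin{equation}
\begin{array}{lll}
q_U=4k+2l-b\,, & q_L=3k+2l-b\,, & q_{H_u}=-2k-2l+b\,,\\
q_D=-k-l+b\,, & q_E=-4k-3l+2b\,, & q_{H_d}=3k+l-b\,.
\end{array}
\label{q}
\end{equation}
An interaction with definite field content acquires a phase
$xk+yl+zb$ with integer coefficients. It is allowed when its vector
$(x,y,z)$ lies in a subgroup $\Lambda$ of $\mathbb Z^3$ determined by
the symmetry. Every subgroup arises in this way. Those containing
$(2,0,0)$ are the ones given by ordinary symmetries, and the others
are given by genuine ones.

We claim that the following table contains, up to sign, all non-zero
vectors which occur through dimension six, each with the lowest
dimension at which it occurs:
\begin{equation}
\begin{tabular}{llcc|llcc}
\multicolumn{4}{c|}{$z=0$} & \multicolumn{4}{c}{$z=1$} \\
 & Example & $d$ & $(x,y)$ & & Example & $d$ & $(x,y)$ \\ \hline
$C_1$ & $LH_u$ & 3 & $(1,0)$ & $V_1$ & $UDD$ & 4 & $(0,0)$ \\
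$C_2$ & $H_uH_d$ & 3 & $(1,1)$ & $V_2$ & $UUDE$ & 5 & $(1,0)$ \\
$C_3$ & $LLE$ & 4 & $(0,1)$ & $V_3$ & $QQQH_d$ & 5 & $(-1,-1)$ \\
$C_4$ & $(H_uH_d)^2$ & 5 & $(0,2)$ & $V_4$ & $QQQL$ & 5 & $(-1,-2)$ \\
$C_5$ & $H_uH_d\W\W$ & 6 & $(1,-1)$ &
$V_5$ & $QQU^\dagger E^\dagger$ & 6 & $(0,-1)$ \\
$C_6$ & $QQUUE$ & 6 & $(2,1)$ & $V_6$ & $DDDLL$ & 6 & $(1,1)$ \\
 & & & & $V_7$ & $QQQQU$ & 6 & $(-2,-2)$ \\
 & & & & $V_8$ & $UUUEE$ & 6 & $(2,0)$ \\
 & & & & $V_9$ & $H_uH_dUDD$ & 6 & $(1,-1)$
\end{tabular}
\label{table}
\end{equation}
The $C_i$ conserve baryon number and the $V_i$ violate it. The example
for $V_5$ is the usual $D$-term for proton decay, and the other
examples are $F$-terms. All of them are non-zero with three families.

Operator lists for the MSSM are available \cite{lists}, but the claim
is easy to check directly. Write $X$ for either $L$ or $H_d$. The
hypercharges of $Q,U,D,X,E,H_u$ are proportional to $1,-4,2,-3,6,3$.
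Chiral primaries have dimension $\frac32r$, so by Eq.\ (\ref{comp})
they are polynomials in $\phi$ and $\lambda$ without derivatives. The
neutral scalar ones of dimension at most five have the field content
$\W\W$, $XH_u\W\W$, or
\begin{equation}
\begin{tabular}{c|l}
Degree & Field content \\ \hline
2 & $XH_u$ \\
3 & $QUH_u$, $QDX$, $XXE$, $UDD$ \\
4 & $QQUD$, $QUEX$, $QQQX$, $UUDE$, $XXH_uH_u$ \\
5 & $XH_u$ times an entry of degree 3, $QQQQU$, \\
  & $DDDXX$, $QQUUE$, $UUUEE$, $UUDH_uH_u$
\end{tabular}
\end{equation}
Among these, $H_d^2E$, $DDDH_d^2$, $H_d^3H_uE$ and $UUDH_u^2$ contain
no $SU(2)$ singlet. For each of the others, Eq.\ (\ref{q}) gives
either zero or a vector listed in Eq.\ (\ref{table}) at the same or a
lower dimension.

As for $D$-terms, Eq.\ (\ref{comp}) and the evenness of the number of
dotted indices show that a scalar of dimension $\Delta$ has
$r=\frac23\Delta$ modulo $\frac43$. The last line of Eq.\
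(\ref{class}), with $d=\Delta+2\le6$, then leaves only $\Delta=4$ and
$r=0$. The candidates for the primary are $\phi\psi\psi$,
$\bar\phi\psi\lambda$, $\partial\phi\,\partial\bar\phi$, $FF$, their
conjugates, and $\phi\phi\bar\phi\bar\phi$. All but the last have the
phases $0$, $\pm l$ or $\pm b$. The last needs two pairs of fields of
equal hypercharge. Pairs of the same type give $0$, $\pm l$ or
$\pm2l$. The only other coincidences are $(QQ,UE)$, $(QD,XE)$,
$(QX,UD)$, $(QH_u,DD)$ and $(UH_u,DX)$, which give $0$, $\pm l$, $\pm
b$ or $\pm(b-l)$. This establishes the table.

Let us find all sets of entries which an ordinary twin could allow. A
genuine $G$ forbids $C_1$, since twice its vector is $(2,0,0)$. The
subgroup $\Lambda'$ of a twin therefore contains $(2,0,0)$ but not
$(1,0,0)$. We may then read $x$ modulo 2, so that a twin treats alike
the two members of each of the pairs
\begin{equation}
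(C_2,C_5)\,,\quad(C_3,C_6)\,,\quad(V_1,V_8)\,,\quad(V_3,V_9)\,.
\label{pairs}
\end{equation}
The part of $\Lambda'$ with $z=0$ becomes a subgroup of
$Z_2\times\mathbb Z$ which misses $(1,0)$. It projects injectively to
$\mathbb Z$, so it is trivial or has a single generator $(\epsilon,n)$
with $n\ge1$. The part with $z=1$ is either empty or one coset of this
subgroup, and all these possibilities are realized. Omitting the
second member of each pair in Eq.\ (\ref{pairs}), we obtain:
\begin{equation}
\begin{tabular}{c|c|l}
Generator & Allowed $C_i$ & Cosets containing several $V_i$ \\ \hline
none, or $n\ge4$ & none & none \\
$(0,1)$ & $C_3,C_4$ & $\{V_1,V_5,V_7\}$, $\{V_2,V_3,V_4,V_6\}$ \\
$(1,1)$ & $C_2,C_4$ & $\{V_1,V_3,V_6,V_7\}$, $\{V_2,V_4,V_5\}$ \\
$(0,2)$ & $C_4$ & $\{V_1,V_7\}$, $\{V_2,V_4\}$, $\{V_3,V_6\}$ \\
$(1,2)$ & none & $\{V_1,V_4\}$, $\{V_2,V_7\}$, $\{V_5,V_6\}$ \\
$(0,3)$ & none & $\{V_4,V_6\}$ \\
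$(1,3)$ & none & $\{V_6,V_7\}$
\end{tabular}
\label{cosets}
\end{equation}
Any of $V_1,\dots,V_7$ not shown in a row is alone in its coset.

It remains to compare this with what a genuine $G$ can allow. Through
dimension four, only $C_2$, $C_3$ and $V_1$ are in question. $G$
cannot allow both $C_2$ and $C_3$, whose difference is $C_1$, and the
first three rows supply all the remaining possibilities. Together with
(II), this gives $5\le d(G)\le7$.

Next, the vectors obey $2C_2-C_4=V_2-V_4-C_4=(2,0,0)$. So $G$ can
allow neither $C_2$ together with $C_4$, nor $C_4$ together with $V_2$
and $V_4$. We delete these cases from Eq.\ (\ref{cosets}) and ignore
the entries of dimension six. It follows that {\em $d(G)\ge6$ if and
only if the set of entries of dimension at most five allowed by $G$ is
one of}
\begin{equation}
\begin{array}{l}
\emptyset,\ \{V_1\},\ \{V_2\},\ \{V_3\},\ \{V_4\},\ \{V_1,V_4\},\
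\{C_4\},\\[2pt]
\{C_4,V_1\},\ \{C_4,V_3\},\ \{C_3,C_4\},\ \{C_3,C_4,V_1\}\,.
\end{array}
\label{five}
\end{equation}

Finally, in each pair of Eq.\ (\ref{pairs}) the sum or the difference
of the vectors is $(2,0,0)$, so $G$ cannot allow both members. To have
a twin through dimension six, it must forbid all eight. Deleting these
cases as well, we find that {\em $d(G)=7$ if and only if the set of
all entries allowed by $G$ is one of}
\begin{equation}
\begin{array}{l}
\emptyset,\ \{V_2\},\ \{V_4\},\ \{V_5\},\ \{V_6\},\ \{V_7\},\
\{C_4\},\\[2pt]
\{C_4,V_5\},\ \{V_2,V_7\},\ \{V_5,V_6\},\ \{V_4,V_6\},\
\{V_6,V_7\}\,.
\end{array}
\label{six}
\end{equation}
This proves (III). Every set in the two lists does occur for a genuine
symmetry. Indeed, the subgroup generated by such a set lies inside the
corresponding $\Lambda'$, so it allows no further entry of the
dimensions concerned. It also has generators with linearly independent
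projections $(y,z)$, so it does not contain $(2,0,0)$.

As an application, take the five $Z_M^R$ symmetries which were singled
out in Ref.\ \cite{Lee} as solutions of the $\mu$ and proton decay
problems compatible with $SU(5)$. Their charges are shown below, with
$\theta$ carrying charge 1. In each case the generator has $l=b=-3k$,
with $k$ of order $M$, so an entry is allowed when $M$ divides
$x-3y-3z$. This number is $1,-2,-3,-6,4,-1$ for the $C_i$ and
$-3,-2,-1,2,0,-5,1,-1,1$ for the $V_i$. Hence:
\begin{equation}
\begin{tabular}{c|c|c|c}
$M$ & Charges of $({\bf10},\bar{\bf5},H_u,H_d)$ & Allowed entries &
$d(G)$ \\ \hline
4 & $(1,1,0,0)$ & $C_5,V_5$ & 6 \\
6 & $(5,3,4,0)$ & $C_4,V_5$ & 7 \\
8 & $(1,5,0,4)$ & $V_5$ & 7 \\
12 & $(5,9,4,0)$ & $V_5$ & 7 \\
24 & $(5,9,16,12)$ & $V_5$ & 7
\end{tabular}
\end{equation}
The twins are simple. The ordinary $Z_6$ with charges $(1,5,4,0)$
allows an entry when 6 divides $3x-y-z$, which selects $V_5$ alone. It
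is a twin of $Z_8^R$, $Z_{12}^R$ and $Z_{24}^R$ through dimension six,
and of $Z_4^R$ through dimension five. For $Z_6^R$, take the
$Z_2\times Z_2$ generated by matter parity and by the sign change of
$D$, $L$ and $H_d$. It requires $x$ and $y+z$ to be even, which
selects $C_4$ and $V_5$.

These particular twins forbid the $\mu$ term and respect $SU(5)$, so
by the result of Ref.\ \cite{Lee} their anomalies are not universal.
One might suspect that instantons always tell a genuine symmetry from
its twins, but they do not. The $SU(3)$ and $SU(2)$ instanton vertices
acquire the phases
\begin{equation}
\begin{array}{rcl}
3(2q_Q+q_U+q_D)-6k &=& 3k+3l\,,\\[2pt]
3(3q_Q+q_L)+q_{H_u}+q_{H_d}-10k &=& 5l-3b\,.
\end{array}
\end{equation}
Let $G$ consist of all transformations which preserve both vertices.
It is genuine, since it contains the continuous family
$(k,l,b)=(-3t,3t,5t)$. It also contains the ordinary $Z_{18}$
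generated by $(k,l,b)=\frac{2\pi}{18}(9,-3,1)$, a symmetry of the kind
studied in Ref.\ \cite{DLT}. Now $9x-3y+z$ equals $9,6,-3,-6,12,15$
for the $C_i$, and is 1 modulo 3 for the $V_i$. So both groups forbid
all fifteen entries. They are twins through dimension six, and both
are free of the $SU(3)$ and $SU(2)$ anomalies.

To sum up, the equivalence of Ref.\ \cite{Pal} holds to all orders
only for symmetries which act on $\theta$ by signs, but many other $R$
symmetries share it through dimension six. Conversely, in a
non-Abelian gauge theory no ordinary group, however large, can protect
an accidental genuine $R$ symmetry against operators of dimension
seven. These statements concern linearly realized symmetries and
supersymmetric operators. Once a symmetry is broken together with
supersymmetry, it may lead to different soft terms from those of its
twin. Also, while the twin of Eq.\ (\ref{twin}) exists at any unitary
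fixed point, we have proved the upper bounds on $d(G)$ only for
Lagrangian models. Whether $d(G)$ is finite for every genuine symmetry
of an interacting superconformal theory is left open.

\end{document}
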